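\documentclass[11pt,reqno,tbtags]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand\R{\mathbb R}
\newcommand\N{\mathbb N}
\newcommand\I{\mathbb I}
\newcommand\E{\operatorname{\mathbb E{}}}
\renewcommand\P{\operatorname{\mathbb P{}}}
\newcommand\cL{\mathcal L}
\newcommand\av{\operatorname{av}}

\begin{document}
\title[A short proof of a fixed-point approximation]
{A short proof of the fixed-point approximation for a routing model in equilibrium}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short, self-contained proof of a theorem of Brightwell and Luczak on balanced
dynamic alternative routing in a complete network, with link capacity $C$ and $d$
alternative routes per call. The theorem says that, when the arrival rate $\lambda$ is small
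or large, the process mixes rapidly, and in equilibrium the distribution of loads around each
node is concentrated near the unique Erlang fixed point. We compare pairs of adjacent links
with two independent birth-and-death chains, run at the rates prescribed by a fixed point.
This leads to a single moment inequality, from which concentration, the approximation and
uniqueness of the fixed point all follow. A coupling of two networks is needed only for the
mixing time. The proof also removes a logarithmic factor from the error in the mean, and
another from the lower bound on $\lambda$ in the high arrival rate regime.
\end{abstract}

\maketitle

\section{Introduction}\label{S:intro}

This paper concerns the equilibrium of a loss network operating under the Balanced Dynamic
Alternative Routing (BDAR) algorithm. Its purpose is to give a simpler proof of the main
theorem of Brightwell and Luczak~\cite{bl}.

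The network is the complete graph on $n$ nodes. Each link can carry $C$ calls; its {\em load}
is the number of calls using it, and it is {\em full} if its load is $C$. For each pair
$\{u,v\}$ of nodes, calls with these endpoints arrive in a Poisson stream of rate
$\lambda>0$. Each call brings a list $w_1,\dots,w_d$ of independent uniformly random nodes
other than $u$ and $v$. The call takes the {\em direct} route $uv$ unless that link is full.
In that case it takes the first of the listed {\em indirect} routes $uw_iv$ that minimises
the larger of its two link loads, or is lost if every listed route contains a full link.
Each call in progress departs at rate~1, and all the random ingredients are independent. The
parameters $d$, $C$ and $\lambda$ are fixed, and $n$ is large.

Gibbens, Hunt and Kelly~\cite{ghk} proposed the model, with $d=1$, and found a limiting
differential equation for a version of it with no graph structure. They observed that this
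equation can have several fixed points. Crametz and Hunt~\cite{ch} and Graham and
M\'el\'eard~\cite{gm} proved that the same equation governs the network itself over bounded
times, and Luczak~\cite{l12} gave a quantitative form of this for every $d$. Brightwell and
Luczak~\cite{bl} then treated the equilibrium, for small and for large $\lambda$. Later work
of Martirosyan and Robert~\cite{mr} and Olesker-Taylor~\cite{ot}, on stability and mixing,
deals with versions that have no graph structure. We know of no proof of the theorem
of~\cite{bl} other than the original one.

That proof shows that a coupling contracts both a global distance and a distance localised at
each node. It passes to concentration of measure by an inequality from~\cite{l12}, and then
factorises the balance equations by two lemmas whose proofs are referred to~\cite{l12}.
Finally, it shows that approximate solutions of the fixed-point equation are close to exact
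ones.

We start instead from an arbitrary fixed point $\eta$. For nodes $u$ and $v$, let $\phi_{uv}$
be the distance from $\eta\otimes\eta$ of the empirical distribution of the pair of loads on
$uw$ and $vw$, as $w$ varies. The rate at which a link gains calls differs from the rate
predicted by $\eta$ by at most a combination of the $\phi$'s. Conversely, $\phi_{uv}$ is at
most a discounted integral of past errors in these rates, plus noise of order $n^{-1/2}$. In
equilibrium all the $\phi$'s, at all times, have one distribution, so we obtain an inequality
of the form
$$
\|\phi_{uv}\|_p\le\vartheta\,\|\phi_{uv}\|_p+K\sqrt{p/n},\qquad \vartheta<1 .
$$
This yields every assertion except rapid mixing, in both regimes at once. There is no need for
the localised distances, the concentration inequality of~\cite{l12}, the factorisation lemmas
or the analysis of approximate solutions. Beyond elementary facts, we quote only Brouwer's
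theorem and the exponential martingale of a finite Markov chain.

Several ingredients come from earlier work. Statistics of pairs of adjacent links are used
in~\cite{l12}, and related ones in~\cite{ch}. The view of a fixed point as the equilibrium of
a single link is classical; see Kelly~\cite{k91}. Our comparison of two generators is
Duhamel's formula, used much as in the generator approach to Stein's method~\cite{b88}, which
Ying~\cite{y15} applied to mean-field equilibria. Exponential martingales are a standard tool
for fluid limits~\cite{dn}, and comparison from below with an Erlang link appears
in~\cite{ot}. For rapid mixing we use the coupling of~\cite{l12}. For small $\lambda$ the
calculation is that of~\cite{bl}. For large $\lambda$ we keep the plan of~\cite{bl}, which is
to contract a weighted distance while most links are full, but a different distance and a
count of triangles remove most of the case analysis.

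\medskip

A state $x$ records the number of calls on each route. We write $x(uv,0)$ for the number on
the direct route $uv$, $x(uwv)$ for the number on the indirect route $uwv$, and $x(uv)$ for
the load of the link $uv$. Let $J=\{0,\dots,C\}$, and let $S$ be the set of states in which
all loads lie in $J$; these are the states on which the dynamics are defined. For $j\in J$,
let $f_{v,j}(x)$ count the links at $v$ with load $j$.

The network is a Markov chain $X=(X_t)_{t\ge0}$ on $S$, with generator $Q$. As in~\cite{bl},
the {\em jump chain} $\widehat X$ has transition matrix $I+Q/\Lambda$, where
$\Lambda=(\lambda+C)\binom n2$. With probability $\lambda/(\lambda+C)$, a step of $\widehat X$
is an arrival with uniformly random endpoints. Otherwise, the calls in progress are given
distinct labels in $\{1,\dots,C\binom n2\}$, a label is drawn uniformly from this set, and the
call bearing it, if any, departs. Let $\mu(x_0,t)$ be the law of $\widehat X_t$ when
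$\widehat X_0=x_0$. The empty state can be reached from every state, so the two chains have a
common, unique equilibrium distribution $\pi$, which is invariant under permutations of the
nodes. We regard functions on $S$ as random variables under $\P_\pi$; statements about them
thus apply to either chain in equilibrium, at any time.

For a probability measure $M$ on $J^2$, write $M(>\!i)=M\{(k,k'):k\vee k'>i\}$, where $\vee$
denotes the maximum, and set
\begin{equation}\label{eq.sigma}
\sigma_M(i)=\sum_{r=1}^d M(>\!i)^{r-1}M(>\!i-1)^{d-r}\quad(0\le i<C),\qquad \sigma_M(C)=0 .
\end{equation}
The function $\sigma_M$ is non-increasing, with values in $[0,d]$. Let $\Delta^{C+1}$ be the
set of probability vectors on $J$. For $\xi\in\Delta^{C+1}$, put
\begin{equation}\label{eq.b}
b_\xi(j)=\lambda+2\lambda\,\xi(C)\sum_{i=0}^{C-1}\xi(i)\,\sigma_{\xi\otimes\xi}(i\vee j)
\quad(0\le j<C),\qquad b_\xi(C)=0,
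\end{equation}
and, omitting terms with an index outside $J$,
\begin{equation}\label{eq.F}
F_k(\xi)=b_\xi(k-1)\xi(k-1)-\big(b_\xi(k)+k\big)\xi(k)+(k+1)\xi(k+1)\qquad(k\in J).
\end{equation}
This is the function $F$ of~\cite{bl}. Indeed,
$(\xi\otimes\xi)(>\!i)=1-(\xi(0)+\dots+\xi(i))^2$, and splitting the sum in (\ref{eq.b}) at
$i=j$ shows that $b_\xi(j)\xi(j)=\lambda\xi(j)+\lambda g_j(\xi)$ for $j<C$, in the notation
of that paper.

\begin{theorem}\label{thm.main}
Let $d,C\in\N$, and suppose that $\lambda<1/(8d+4)$ or $\lambda\ge340C^2d$. There are positive
constants $n_0,K,\gamma,\delta$, depending only on $d$, $C$ and $\lambda$, with the following
properties for $n\ge n_0$.
\begin{enumerate}
\item For every $x_0\in S$ and every integer $t\ge0$,
$$d_{TV}(\mu(x_0,t),\pi)\le Kn^2e^{-\gamma t/n^2}.$$
This bound is $o(1)$ once $t\ge3\gamma^{-1}n^2\log n$.
\item For every node $v$, every $j\in J$ and every $a>0$,
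$$\P_\pi\big(|f_{v,j}-\E_\pi f_{v,j}|>2a\big)\le3\exp\Big(-\frac{a^2}{Kn}\Big).$$
\item Exactly one vector $\eta^*\in\Delta^{C+1}$ satisfies $F(\eta^*)=0$.
\item For every node $v$ and every $j\in J$,
$$\Big|\frac1{n-1}\E_\pi f_{v,j}-\eta^*(j)\Big|\le\frac K{\sqrt n}
\le160d^2(C+1)^4\frac{\log n}{\sqrt n}.$$
\item With $\P_\pi$-probability at least $1-3Cn^2e^{-\delta\log^2n}$, we have
$$|f_{v,j}-(n-1)\eta^*(j)|\le200d^2(C+1)^4\sqrt n\log n\quad\text{for all $v$ and $j$}.$$
\end{enumerate}
\end{theorem}

This contains Theorem~1.1 of~\cite{bl}. There, the second regime is
$\lambda\ge8000C^2d\log(240C^2d)$, part~(1) is stated for $t\le n^{5/2}$, the denominator in
part~(2) is $c_1n+c_2a$, and part~(4) has only the larger of the two bounds. As
in~\cite{bl}, the value of $n_0$ is left unspecified.

In Section~\ref{S:prelim} we compare the network with independent links, and describe the
coupling. Part~(1) is proved in Section~\ref{S:low} for small $\lambda$, and in
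Section~\ref{S:high} for large $\lambda$. Section~\ref{S:equil} contains the moment
inequality, and Section~\ref{S:solutions} derives parts (2)--(5) from it.

\section{Preliminaries}\label{S:prelim}

From now on $n$ is sufficiently large, and $K$ and $c$ denote positive constants that depend
only on $d$, $C$ and $\lambda$, and may change from one occurrence to the next. We write
$\|V\|_p=(\E|V|^p)^{1/p}$.

A {\em rate function} is a function $b$ on $J$ with $b(0)\ge\dots\ge b(C-1)\ge\lambda$ and
$b(C)=0$. The corresponding {\em single link} is the chain on $J$ that moves from $j$ to $j+1$
at rate $b(j)$, and to $j-1$ at rate $j$. Let $q_t$ be its transition kernel and $\nu$ its
equilibrium distribution. Summing the detailed balance equations gives
\begin{equation}\label{eq.balance}
\sum_j b(j)\nu(j)=\sum_j j\,\nu(j).
\end{equation}
Each $b_\xi$ is a rate function, and by (\ref{eq.F}) we have $F(\xi)=0$ exactly when $\xi$ is
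the equilibrium distribution of the single link with rates $b_\xi$. Set
$$
\kappa(t)=\max_{j<C}d_{TV}\big(q_t(j,\cdot),q_t(j+1,\cdot)\big),\qquad
T=\int_0^\infty\kappa(t)\,dt .
$$

\begin{lemma}\label{lem.link}
For any rate function, $q_t$ maps non-increasing functions to non-increasing functions, and
$\kappa(t)\le e^{-t}$. Hence $T\le1$, and $d_{TV}(q_t(j,\cdot),\nu)\le Ce^{-t}$ for each $j$.
If $\lambda\ge2C$, then $T\le2C/\lambda$.
\end{lemma}

\begin{proof}
Couple two single links as follows. From $(j,j+1)$, both rise at rate $b(j+1)$, both fall at
rate $j$, the lower one alone rises at rate $b(j)-b(j+1)$, and the upper one alone falls at
rate~1. After meeting, they move together. They stay ordered and meet at rate at least~1,
which gives all but the last assertion.

They have also met by the time the lower one reaches $C$. So $\kappa(t)\le\P(\tau>t)$, where
$\tau$ is the time a single link takes to go from $0$ to $C$. Below $C$ its drift is at least
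$\lambda-C\ge\lambda/2$, so $\E\tau\le2C/\lambda$ by optional stopping.
\end{proof}

We return to the network. An arriving call {\em inspects} its direct link and the links of its
listed routes. A given indirect route is listed at rate at most $d\lambda/(n-2)$, and each
link lies on $2(n-2)$ indirect routes, so a given link is inspected at rate at most
$(2d+1)\lambda$. In state $x$, the load of a link $\ell$ falls at rate $x(\ell)$. Let
$\beta_\ell(x)$ be the rate at which it rises. This is $0$ if $\ell$ is full, and lies between
$\lambda$ and $(2d+1)\lambda$ otherwise.

For distinct nodes $u$ and $v$, let $\av_w$ denote the average over the $n-2$ nodes
$w\ne u,v$. Let $M_{uv}=M^x_{uv}$ be the distribution on $J^2$ of $(x(uw),x(vw))$ for a
uniformly chosen such $w$, and let $N_{uv}(x)$ be the number of calls with endpoints
$\{u,v\}$. Given a rate function $b$, we measure the errors in the rates by
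$$
\omega_\ell(x)=\beta_\ell(x)-b(x(\ell)),\qquad
\Gamma_{uv}=\av_w\big(|\omega_{uw}|+|\omega_{vw}|\big).
$$

The next lemma uses the exponential martingale, in the following form (see Lemma~3.2 in
Chapter~4 of~\cite{ek}, applied to the process $(s,X_s)$). Let $h_s:S\to\R$ be continuously
differentiable in $s\in[0,t]$, and put
\begin{equation}\label{eq.W}
\rho_s=\partial_sh_s+Qh_s,\qquad W=h_t(X_t)-h_0(X_0)-\int_0^t\rho_s(X_s)\,ds .
\end{equation}
Then, with $\Upsilon(z)=e^z-1-z$, we have for every real $\theta$
\begin{equation}\label{eq.expmart}
\E\exp\Big(\theta W-\int_0^t\sum_{y}Q(X_s,y)\,
\Upsilon\big(\theta h_s(y)-\theta h_s(X_s)\big)\,ds\Big)=1 .
\end{equation}

\begin{lemma}\label{lem.compare}
Fix a rate function $b$, distinct nodes $u,v$, a set $H\subseteq J^2$ and a time $t\ge0$. For
any initial distribution of $X$, we can write
$$
M_{uv}^{X_t}(H)-(\nu\otimes\nu)(H)=U+W+\int_0^t\rho_s(X_s)\,ds,
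$$
where $|U|\le2Ce^{-t}$, $\|W\|_p\le K\sqrt{p/n}$ for $1\le p\le n$, and
\begin{equation}\label{eq.rho}
|\rho_s|\le\kappa(t-s)\Big(\Gamma_{uv}+\frac{2(\lambda+N_{uv})}{n-2}\Big).
\end{equation}
If $b(j)=\lambda$ for all $j<C$, and $H=\{(k,k'):k<C\}$, then also $\rho_s\le0$.
\end{lemma}

\begin{proof}
Let $G_s(k,k')$ be the probability that two independent single links, started at $(k,k')$,
are in $H$ after time $t-s$. Put $h_s(x)=\av_wG_s(x(uw),x(vw))$, define $\rho_s$ and $W$ by
(\ref{eq.W}), and let $U=h_0(X_0)-(\nu\otimes\nu)(H)$. The stated identity holds because
$h_t(x)=M^x_{uv}(H)$, and Lemma~\ref{lem.link} gives $|U|\le2Ce^{-t}$.

Let $\nabla_1$ and $\nabla_2$ be the forward differences in the two coordinates, taken to be
$0$ when that coordinate is $C$. Then $|\nabla_iG_s|\le\kappa(t-s)$. By the backward equation,
$-\partial_sG_s$ is the generator of the two single links applied to $G_s$. Loads fall at the
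same rates in the network as in the single links, so the corresponding terms cancel in
$\rho_s$, leaving
\begin{equation}\label{eq.rho2}
\rho_s(x)=\av_w\big(\omega_{uw}(x)\nabla_1G_s+\omega_{vw}(x)\nabla_2G_s\big)+\rho_s'(x).
\end{equation}
Here the differences are evaluated at $(x(uw),x(vw))$, and $\rho'_s$ is the correction for
transitions that change $x(uw)$ and $x(vw)$ together. These are the arrivals and departures on
the routes $uwv$, whose total rate, over all $w$, is at most $\lambda+N_{uv}(x)$. Each
contributes its rate times
$$
\frac1{n-2}\big(G_s(k\pm1,k'\pm1)-G_s(k\pm1,k')-G_s(k,k'\pm1)+G_s(k,k')\big),
$$
where $(k,k')=(x(uw),x(vw))$ and the signs agree. This expression has modulus at most
$2\kappa(t-s)/(n-2)$, which proves (\ref{eq.rho}). In the special case at the end of the
lemma, $G_s$ is a non-increasing function of $k$ alone and $\omega_{uw}\ge0$, so $\rho'_s=0$
and (\ref{eq.rho2}) gives $\rho_s\le0$.

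It remains to bound $W$. A transition changes at most two loads, each by one, and so changes
$h_s$ by at most $2e^{-(t-s)}/(n-2)$. It leaves $h_s$ unchanged unless it affects a link at
$u$ or $v$, and such transitions have total rate at most $Kn$. Since $\Upsilon(z)\le Kz^2$ for
$|z|\le3$, the integral in (\ref{eq.expmart}) is at most $K\theta^2/n$ whenever
$|\theta|\le n$. Hence $\E e^{\theta|W|}\le2e^{K\theta^2/n}$ for $0<\theta\le n$. Now use
$|W|^p\le(p/\theta)^pe^{\theta|W|}$ with $\theta=\sqrt{pn}$.
\end{proof}

Finally, we describe the coupling $(\widehat X,\widehat Y)$ of two jump chains
from~\cite{l12}. Given the current states $x$ and $y$, on each route we {\em match} as many
calls as possible in $x$ with calls in $y$, and we give matched calls equal labels. The two
chains then use the same arrival, with the same list, or draw the same label for departure.
Once equal, they remain equal. An unmatched call in $x$ may depart together with an unmatched
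call in $y$, but two such calls are always on different routes. Taking the steps at the times
of an independent Poisson process of rate $\Lambda$ gives a coupling $(X,Y)$ in continuous
time, whose generator we denote by $\cL$. Following~\cite{bl}, we call a link $\ell$
{\em unbalanced} if $x(\ell)\ne y(\ell)$, and {\em balanced} otherwise.

\begin{lemma}\label{lem.mixing}
Let $D:S^2\to[0,Kn^2]$ satisfy $D(x,y)\ge1$ for $x\ne y$. Suppose there is a constant
$t_0=t_0(d,C,\lambda)$ such that, for all initial states and all $t\ge t_0$,
$$
\frac d{dt}\E D(X_t,Y_t)\le-c\E D(X_t,Y_t)+Ke^{-cn}.
$$
Then Theorem~\ref{thm.main}(1) holds.
\end{lemma}

\begin{proof}
Integrating gives $\P(X_t\ne Y_t)\le\E D(X_t,Y_t)\le Kn^2e^{-ct}$ for $0\le t\le n$. Let
$\chi(m)$ be the maximum of $\P(\widehat X_m\ne\widehat Y_m)$ over initial states, and let
$m_0=\lfloor n^{5/2}\rfloor$. By Markov's inequality, with probability at least $1/2$ there
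are at most $m$ steps by time $t=m/(2\Lambda)$, so
$\P(\widehat X_m\ne\widehat Y_m)\le2\P(X_t\ne Y_t)$. Thus, for a constant $\gamma>0$, we have
$\chi(m)\le Kn^2e^{-2\gamma m/n^2}$ for $m\le m_0$. In particular
$\chi(m_0)\le e^{-\gamma m_0/n^2}$. The Markov property gives
$\chi(m+m_0)\le\chi(m)\chi(m_0)$, and therefore $\chi(m)\le Kn^2e^{-\gamma m/n^2}$ for
all~$m$. To finish, let $\widehat Y_0$ have law $\pi$.
\end{proof}

\section{Rapid mixing -- low arrival rate}\label{S:low}

Suppose that $\lambda<1/(8d+4)$, and let $D(x,y)$ be the total number of unmatched calls in
$x$ and $y$. Each of these departs at rate~1, lowering $D$ by one, while departures of matched
calls leave $D$ unchanged. An arrival raises $D$ by at most~2, and is treated identically in
the two states unless it inspects an unbalanced link. There are at most $2D$ unbalanced links,
each inspected at rate at most $(2d+1)\lambda$. Hence
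$$
\cL D\le-\big(1-(8d+4)\lambda\big)D,
$$
and Lemma~\ref{lem.mixing} gives Theorem~\ref{thm.main}(1) in this regime.

\section{Rapid mixing -- high arrival rate}\label{S:high}

Suppose now that $\lambda\ge340C^2d$, and set $\varepsilon=2C/\lambda$. Let $\I_\ell(x)$ be
the indicator that the link $\ell$ is {\em not} full in $x$, and let
\begin{equation}\label{eq.R}
R=\big\{x\in S:\ \av_w\I_{uw}(x)\le\varepsilon\text{ for all distinct nodes }u,v\big\}.
\end{equation}
As always, the average is over $w\ne u,v$.

\begin{lemma}\label{lem.R}
For any initial distribution and any $t\ge\log(4\lambda)$, we have
$\P(X_t\notin R)\le e^{-cn}$. In particular, $\pi(S\setminus R)\le e^{-cn}$.
\end{lemma}

\begin{proof}
Apply the special case of Lemma~\ref{lem.compare}, in which $M_{uv}(H)=\av_w\I_{uw}$. By
(\ref{eq.balance}), $(\nu\otimes\nu)(H)=1-\nu(C)\le C/\lambda=\varepsilon/2$. Also
$|U|\le\varepsilon/4$ and $\rho_s\le0$. So $\av_w\I_{uw}(X_t)>\varepsilon$ implies
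$W>\varepsilon/4$, which has probability at most $(4K\varepsilon^{-1}\sqrt{p/n})^p$. This is
at most $e^{-p}$ when $p$ is a sufficiently small constant multiple of $n$. Now sum over $u$
and $v$.
\end{proof}

Let $\psi(k)=1+2+\dots+(C-k)$ for $k\in J$, so that $\psi(C)=0$. This function is strictly
decreasing, with steps of size at most $C$. It is chosen for the following property of two
loads $k$ and $k'$, which follows from $\psi(k)-\psi(\min(k+1,C))=C-k$.
\begin{itemize}
\item[($*$)] Adding one to each of $k,k'$ that is below $C$ lowers $|\psi(k)-\psi(k')|$ by
exactly $|k-k'|$. Subtracting one from both raises it by exactly $|k-k'|$.
\end{itemize}
With sums over links $\ell$ and indirect routes $uwv$, define
\begin{gather*}
A(x,y)=\sum_\ell|x(\ell)-y(\ell)|,\qquad B(x,y)=\sum_{uwv}|x(uwv)-y(uwv)|,\\
D(x,y)=\sum_\ell\big|\psi(x(\ell))-\psi(y(\ell))\big|+5C\,B(x,y).
\end{gather*}
The loads and the indirect calls determine the state, so $D(x,y)\ge1$ for $x\ne y$. Also
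$D\le CA+5CB\le Kn^2$. Adding or removing one call in one state changes $D$ by at most $7C$.

\begin{lemma}\label{lem.drift}
If $x,y\in R$, then $\cL D(x,y)\le-\frac15D(x,y)$.
\end{lemma}

\begin{proof}
We begin with departures. Each link carries at most $C$ matched pairs, so by ($*$) their
departures contribute at most $CA$ to $\cL D$. The number of unmatched direct calls is
$\sum_\ell|x(\ell,0)-y(\ell,0)|\le A+2B$, and the departure of one raises $D$ by at most $C$.
The departure of one of the $B$ unmatched indirect calls lowers $D$ by at least $5C-2C$. These
bounds add when two unmatched calls depart together. So departures contribute at most
$$
CA+C(A+2B)-3CB=2CA-CB .
$$

We carry out an arrival with endpoints $\{u,v\}$ in two stages. First we add a direct call in
each state in which $uv$ is not full. Then we add any indirect calls that the arrival
produces. By ($*$), the first stages contribute exactly $-\lambda A$ to $\cL D$.

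The second stage raises $D$ by at most $14C$. Call an indirect route {\em open} if, in at
least one of $x$ and $y$, neither of its links is full. Call a triangle {\em bad} if it
contains both an open route and an unbalanced link. We claim that the second stage does not
change $D$ unless one of the listed triangles $uvw_i$ is bad. Suppose that none is. If no
listed route is open, then nothing happens. Otherwise $uv$ is balanced, and so are the links
of all open listed routes. The two states then make the same decision, and any indirect call
is added to the same two balanced links in both. This proves the claim.

There are at most $A$ unbalanced links. In a bad triangle containing a given one, at least one
of the other two links is not full in at least one of the two states. Since $x,y\in R$, there
are therefore at most $4\varepsilon(n-2)A$ bad triangles. A triangle contains three indirect
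routes, so it is listed at rate at most $3d\lambda/(n-2)$. The second stages thus contribute
at most $14C\cdot12d\lambda\varepsilon A=336C^2dA$. Altogether,
\begin{equation*}
\cL D\le(2C+336C^2d-\lambda)A-CB\le-CA-CB\le-D/5 .\qedhere
\end{equation*}
\end{proof}

For arbitrary states we have $\cL D+D/5\le Kn^2$. So Lemmas~\ref{lem.R} and~\ref{lem.drift}
give, for $t\ge\log(4\lambda)$,
$$
\frac d{dt}\E D(X_t,Y_t)=\E\cL D(X_t,Y_t)\le-\frac15\E D(X_t,Y_t)+Kn^2e^{-cn}.
$$
Lemma~\ref{lem.mixing} now completes the proof of Theorem~\ref{thm.main}(1).

\section{The process in equilibrium}\label{S:equil}

We now treat the two regimes together. For $\lambda<1/(8d+4)$ we set $\varepsilon=1$, so that
(\ref{eq.R}) gives $R=S$. Thus $\pi(S\setminus R)\le e^{-cn}$ in both regimes. This is the
only fact we need from the previous two sections.

Let $\eta\in\Delta^{C+1}$ be any solution of $F(\eta)=0$. We use the rate function $b=b_\eta$,
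for which $\nu=\eta$; in particular $\eta(0)>0$. Define
$$
\phi_{uv}=d_{TV}(M_{uv},\eta\otimes\eta),\qquad L=d\min\big(d,\eta(0)^{-2}\big),
$$
and note that $\phi_{uv}=\phi_{vu}$. Lemma~\ref{lem.compare} bounds $\phi_{uv}$ in terms of
the errors $\omega_\ell$. The next lemma goes in the other direction.

\begin{lemma}\label{lem.rates}
In every state, and for every link $uv$,
$$
|\omega_{uv}|\le\lambda\,\I_{uv}\Big(d\,\phi_{uv}
+L\av_w\big(\I_{vw}\phi_{uw}+\I_{uw}\phi_{vw}\big)\Big).
$$
\end{lemma}

\begin{proof}
Both sides vanish if $uv$ is full, so let $x(uv)=j<C$. Consider a call with endpoints
$\{u,w\}$, and put $i=j\vee x(vw)$. The call is routed via $v$, as the $r$th entry of its
list, exactly when $uw$ is full, $i<C$, the $r$th entry is $v$, the earlier routes have
maximum load greater than $i$, and the later ones have maximum load greater than $i-1$. By
(\ref{eq.sigma}), when $uw$ is full the probability of being routed via $v$ is therefore
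$\sigma_{M_{uw}}(i)/(n-2)$. The same holds with $u$ and $v$ exchanged, so
\begin{multline}\label{eq.beta}
\beta_{uv}=\lambda+\lambda\av_w\Big(\mathbf 1_{\{x(uw)=C\}}\,
\sigma_{M_{uw}}\big(j\vee x(vw)\big)\\
+\mathbf 1_{\{x(vw)=C\}}\,\sigma_{M_{vw}}\big(j\vee x(uw)\big)\Big).
\end{multline}

Write $\sigma=\sigma_{\eta\otimes\eta}$. After deleting any factors $M(>\!-1)=1$, each of the
$d$ terms in (\ref{eq.sigma}) is a product of fewer than $d$ factors $M(>\!k)$ with $k\ge0$.
Replace these one at a time by the numbers $(\eta\otimes\eta)(>\!k)$, each of which is at most
$1-\eta(0)^2$. This shows that, for all $M$ and $i$,
$$
|\sigma_M(i)-\sigma(i)|\le d\sum_{m=0}^{d-1}\big(1-\eta(0)^2\big)^m\,
d_{TV}(M,\eta\otimes\eta)\le L\,d_{TV}(M,\eta\otimes\eta).
$$
Moreover $\sigma_M(C)=\sigma(C)=0$. So replacing $\sigma_{M_{uw}}$ and $\sigma_{M_{vw}}$ by
$\sigma$ changes (\ref{eq.beta}) by at most
$\lambda L\av_w(\I_{vw}\phi_{uw}+\I_{uw}\phi_{vw})$.

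After this replacement, the average in (\ref{eq.beta}) is the integral against $M_{uv}$ of the
function
$$
(k,k')\mapsto\mathbf 1_{\{k=C\}}\,\sigma(j\vee k')+\mathbf 1_{\{k'=C\}}\,\sigma(j\vee k).
$$
At most one of the two terms is non-zero, so this function takes values in $[0,d]$. Replacing
$M_{uv}$ by $\eta\otimes\eta$ thus makes a further change of at most $\lambda d\phi_{uv}$, and
by (\ref{eq.b}) the result is $b(j)$.
\end{proof}

Put $\alpha=2\lambda\varepsilon(d+2L\varepsilon)$. We claim that, in both regimes,
\begin{equation}\label{eq.small}
T\alpha\le\frac{2d}{2d+1}<1 .
\end{equation}
Suppose first that $\lambda<1/(8d+4)$. By (\ref{eq.b}),
$b(j)\le\lambda+2\lambda d\,\eta(C)(1-\eta(C))\le\lambda(1+d)\le1/6$, so (\ref{eq.balance})
gives $\eta(0)\ge5/6$, and $L\le3d/2$. As $T\le1$ and $\varepsilon=1$, we get
$T\alpha\le8d\lambda\le2d/(2d+1)$. If instead $\lambda\ge340C^2d$, then
$L\varepsilon\le d^2\varepsilon\le d$, so $\alpha\le12Cd$. As $T\le2C/\lambda$, we get
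$T\alpha\le24C^2d/\lambda\le2/3$. This proves (\ref{eq.small}).

\begin{lemma}\label{lem.moments}
Under $\P_\pi$, we have $\|\phi_{uv}\|_p\le K\sqrt{p/n}$ for every link $uv$ and every
$p\ge1$.
\end{lemma}

\begin{proof}
By (\ref{eq.small}), there are constants $p_0\ge1$ and $\vartheta<1$, depending only on $d$,
$C$ and $\lambda$, such that $T\alpha\varepsilon^{-2/p}\le\vartheta$ for $p\ge p_0$. Since
$\|\phi_{uv}\|_p$ is non-decreasing in $p$ and at most~1, we may assume that $p_0\le p\le n$.
By symmetry, $\Phi=\|\phi_\ell\|_p$ is the same for all links $\ell$.

Run $X$ in equilibrium, and apply Lemma~\ref{lem.compare} to every set $H\subseteq J^2$,
writing $W_H$ for the corresponding variable $W$. This gives
$$
\phi_{uv}(X_t)\le2Ce^{-t}+\sum_H|W_H|+\int_0^t\kappa(t-s)
\Big(\Gamma_{uv}(X_s)+\frac{2(\lambda+N_{uv}(X_s))}{n-2}\Big)ds .
$$
We take norms, using Minkowski's inequality and stationarity, and let $t\to\infty$:
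\begin{equation}\label{eq.loop}
\Phi\le K\sqrt{p/n}+T\|\Gamma_{uv}\|_p+\frac Kn\|N_{uv}\|_p .
\end{equation}

The number $N_{uv}$ rises by one at rate at most $\lambda$, and falls by one at rate $N_{uv}$.
Equating the equilibrium flows between $\{N_{uv}\le k\}$ and its complement gives
$(k+1)\P_\pi(N_{uv}=k+1)\le\lambda\P_\pi(N_{uv}=k)$. Hence
$\P_\pi(N_{uv}=k)\le\lambda^k/k!$, so $\E_\pi e^{N_{uv}}\le K$ and $\|N_{uv}\|_p\le Kp$.

Next, apply Lemma~\ref{lem.rates} to each term of
$\Gamma_{uv}=\av_w(|\omega_{uw}|+|\omega_{vw}|)$. Collecting terms, we get
$$
\Gamma_{uv}(x)\le\sum_\ell a_\ell(x)\,\phi_\ell(x),
$$
with non-negative coefficients $a_\ell(x)$. Their sum is found by setting every $\phi_\ell$
equal to~1, so by (\ref{eq.R}) it is at most $2\lambda\varepsilon(d+2L\varepsilon)=\alpha$
when $x\in R$. Replacing every indicator $\I$ by~1 gives numbers $\bar a_\ell\ge a_\ell(x)$
that do not depend on $x$, with sum $2\lambda(d+2L)\le\alpha\varepsilon^{-2}$. By H\"older's
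inequality,
$$
\E_\pi\big[\Gamma_{uv}^p\mathbf 1_R\big]
\le\alpha^{p-1}\sum_\ell\bar a_\ell\E_\pi\phi_\ell^p\le\alpha^p\varepsilon^{-2}\Phi^p .
$$
Outside $R$ we use the bound $\Gamma_{uv}\le K$. Therefore
$$
\|\Gamma_{uv}\|_p\le\alpha\varepsilon^{-2/p}\Phi+Ke^{-cn/p}
\le\alpha\varepsilon^{-2/p}\Phi+Kp/n .
$$
Since $p/n\le\sqrt{p/n}$, inequality (\ref{eq.loop}) now becomes
$\Phi\le\vartheta\Phi+K\sqrt{p/n}$, and the lemma follows.
\end{proof}

\section{Solutions to $F(\eta)=0$}\label{S:solutions}

It remains to read off parts (2)--(5) of Theorem~\ref{thm.main}. The equilibrium distribution
of the single link with rates $b_\xi$ gives $j$ a weight proportional to
$b_\xi(0)\cdots b_\xi(j-1)/j!$, so it depends continuously on $\xi\in\Delta^{C+1}$. By
Brouwer's theorem, a continuous map of $\Delta^{C+1}$ into itself has a fixed point. Hence
$F(\eta)=0$ has a solution in $\Delta^{C+1}$.

Let $\eta$ be any solution. For distinct nodes $u$ and $v$, we have
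$f_{v,j}=(n-2)M_{uv}(J\times\{j\})+\mathbf 1_{\{x(uv)=j\}}$, and so
$|f_{v,j}-(n-1)\eta(j)|\le n\phi_{uv}+1$. By Lemma~\ref{lem.moments}, under $\P_\pi$,
\begin{equation}\label{eq.final}
\big\|f_{v,j}-(n-1)\eta(j)\big\|_p\le K\sqrt{pn}\qquad(p\ge1).
\end{equation}
The case $p=1$ gives
$$
\Big|\frac1{n-1}\E_\pi f_{v,j}-\eta(j)\Big|\le\frac K{\sqrt n}.
$$
Thus every solution $\eta$ is the limit, as $n\to\infty$, of one and the same sequence of
vectors. This proves part~(3), and part~(4) with it.

Finally, suppose that a random variable $V$ has $\|V\|_p\le K\sqrt{pn}$ for all $p\ge1$. Given
$a>0$, put $p=a^2/(e^2K^2n)$. If $p\ge1$, then $\P(|V|>a)\le e^{-p}$ by Markov's inequality
for $|V|^p$. If $p<1$, then $3e^{-p}>1$. In either case,
$$
\P(|V|>a)\le3\exp\Big(-\frac{a^2}{e^2K^2n}\Big).
$$
By (\ref{eq.final}) and the triangle inequality, this applies to
$V=\frac12(f_{v,j}-\E_\pi f_{v,j})$, giving part~(2). It also applies to
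$V=f_{v,j}-(n-1)\eta^*(j)$. Taking $a=200d^2(C+1)^4\sqrt n\log n$, and summing over the
$n(C+1)\le Cn^2$ pairs $(v,j)$, we obtain part~(5). This finishes the proof of
Theorem~\ref{thm.main}.

\end{document}
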